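\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ad}{\mathrm{ad}}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[The symplectic Parthasarathy formula via the Leibniz rule]{The symplectic Parthasarathy formula and its rigidity via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciubotaru, Liu, Mehdi and Prudhon proved that the commutator of the symplectic Dolbeault operators of a homogeneous space obeys a Parthasarathy-type formula exactly when the underlying pair is $J$-symmetric. They also proved that in all other cases no perturbation by elements of the Weyl algebra repairs the formula. We give short proofs of both theorems from one observation: the Hessian of the commutator in the Weyl variables is the Lie bracket between the two halves of the polarization. The first theorem follows because a quadratic element is determined by its Hessian. The second follows because third derivatives are symmetric, whereas the Cartan three-form is alternating. We obtain it in a stronger form, in which the right-hand side of the formula is not prescribed.
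\end{abstract}

\maketitle

\section*{Introduction}

Dirac operators are useful in representation theory largely because their squares can be computed. On a symmetric space, Parthasarathy \cite{P} expressed the square through Casimir elements, and used the result to construct discrete series representations. Kostant \cite{K99} extended the formula to non-symmetric quadratic pairs by adding to the operator a cubic element of the Clifford algebra.

\smallskip
The symplectic theory, built on the Weyl algebra, goes back to Kostant's spinors \cite{K74} and Habermann's operators \cite{H}. Here one computes the commutator of two Dirac-type operators. Korman \cite{Ko} studied this commutator on K\"ahler manifolds and flag manifolds. Parthasarathy-type formulas for it were found by Cahen, Gutt, La Fuente Gravy and Rawnsley \cite{CGLR} on symplectic symmetric spaces, and by Ciubotaru, De Martino and Meyer \cite{CMM} for $\mathbb Z/2$-graded quadratic Lie algebras.

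\smallskip
Ciubotaru, Liu, Mehdi and Prudhon \cite{CLMP} recently treated decompositions $\fg=\fh\oplus\fs$ with a pseudo-Hermitian polarization $\fs^\CC=\fs^+\oplus\fs^-$. Such data define symplectic Dolbeault operators $D^\pm\in\cU(\fg^\CC)\otimes\cW$, where $\cW$ is the Weyl algebra of $\fs$. The purpose of this note is to simplify the proofs of their two main theorems about these operators. Commutators with the generators of $\cW$ define commuting derivations $\partial_x$, $x\in\fs^\CC$, and the Leibniz rule gives at once
\[
\partial_x\partial_y[D^+,D^-]=[x,y]\otimes1\qquad(x\in\fs^+,\ y\in\fs^-).
\]
Both theorems can be read off from this Hessian.

\smallskip
The first one, \cite[Theorem 2.16]{CLMP}, is Theorem \ref{t:partha} below. It says that $[D^+,D^-]$ satisfies a Parthasarathy-type formula if and only if $[\fs^+,\fs^-]\subset\fh^\CC$. The original proof finds an explicit expression for the action of $\fh$ by quadratic elements of $\cW$, by means of dual bases of the symmetric square \cite[Proposition 1.3]{CLMP}. It then matches this expression against an expansion of the commutator in structure constants. We need neither. The difference between the two sides of the formula is quadratic in the Weyl variables, and its Hessian is the $\fs$-component of $[x,y]$.

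\smallskip
The second one, \cite[Theorem 2.18]{CLMP}, says that when $[\fs^+,\fs^-]\not\subset\fh^\CC$, adding elements $v^\pm\in\cW$ to $D^\pm$ cannot restore the formula. The original proof identifies $\cW$ with a polynomial algebra, reduces to cubic $v^\pm$ of a particular shape, and compares coefficients, ending in a conflict of signs. We reach that conflict without examining $v^\pm$ at all: the alternating form $B(z,[x,y])$ would have to be a third derivative of $v^\pm$. The argument, given in Theorem \ref{t:rigid}, excludes every right-hand side in $\cU(\fg^\CC)\otimes1+\cU(\fh^\CC)\otimes\cW$.

\smallskip
The idea of testing an identity by commutators with generators is borrowed from the orthogonal theory, where these commutators are the contractions in the non-commutative Weil algebra of Alekseev and Meinrenken \cite{AM}. The definitions below are those of \cite{CLMP}, but no result of that paper is assumed. Beyond linear algebra, we use only the Poincar\'e--Birkhoff--Witt theorem.

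\medskip
Section 1 introduces the derivations $\partial_x$. Section 2 computes the Hessian of $[D^+,D^-]$ and deduces the two theorems. Section 3 illustrates both of them for $\mathfrak{su}(3)$.

\section{Derivatives in the Weyl algebra}

Let $(V,\omega)$ be a finite-dimensional real symplectic space. Its Weyl algebra $\cW$ is the unital complex algebra generated by $V^\CC$ subject to $[u,v]_\cW=2i\omega(u,v)$. The subscript distinguishes commutators in $\cW$ from the Lie brackets that appear later. We write $\{a,b\}=ab+ba$, and let $S^2\subset\cW$ be the span of the elements $\{u,v\}$ with $u,v\in V^\CC$.

For $x\in V^\CC$, define a derivation of $\cW$ by
\[
\partial_xa=\frac1{2i}[a,x]_\cW,\qquad\text{so that}\quad\partial_xu=\omega(u,x)\quad\text{for }u\in V^\CC .
\]
Since $[x,y]_\cW$ is a scalar, the Jacobi identity gives $\partial_x\partial_y=\partial_y\partial_x$. We call the symmetric bilinear map $(x,y)\mapsto\partial_x\partial_ya$ the \emph{Hessian} of $a$.

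\begin{lemma}\label{l:hess}
Taking the Hessian is a linear bijection from $S^2$ onto the space of symmetric bilinear forms on $V^\CC$.
\end{lemma}

\begin{proof}
We have $\partial_x\partial_y\{u,v\}=2\omega(u,x)\omega(v,y)+2\omega(u,y)\omega(v,x)$. If $(e_k)$ is a basis of $V^\CC$, the elements $\{e_k,e_l\}$ with $k\le l$ span $S^2$. Their Hessians form a basis of the symmetric forms, because $\omega$ is non-degenerate.
\end{proof}

For $A\in S^2$, the map $\nu(A)\colon x\mapsto[A,x]_\cW$ is an endomorphism of $V^\CC$, and
\begin{equation}\label{e:nu}
\omega(\nu(A)x,y)=2i\,\partial_x\partial_yA .
\end{equation}
Thus the lemma restates the familiar fact that $\nu\colon S^2\to\mathfrak{sp}(V^\CC)$ is bijective. By the Jacobi identity, $\nu$ is an isomorphism of Lie algebras.

A \emph{polarization} of $V$ is an endomorphism $J$ which preserves $\omega$ and satisfies $J^2=-\mathrm{Id}$. Its eigenspaces $V^\pm\subset V^\CC$, for the eigenvalues $\pm i$, are complementary Lagrangians, and we write $x=x^++x^-$ accordingly. Choose bases $(Z_k^\pm)$ of $V^\pm$ with $\omega(Z_k^+,Z_l^-)=\delta_{kl}$. Then
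\begin{equation}\label{e:proj}
x^+=\sum_k\omega(x,Z_k^-)Z_k^+,\qquad x^-=\sum_k\omega(Z_k^+,x)Z_k^- .
\end{equation}

\section{The Parthasarathy formula and its rigidity}

\subsection{Symplectic Dolbeault operators}
Let $\fg=\fh\oplus\fs$ be a finite-dimensional real Lie algebra, where $\fh$ is a subalgebra and $[\fh,\fs]\subset\fs$. Let $\omega$ be an $\ad(\fh)$-invariant symplectic form on $\fs$, and $J$ a polarization. We use the notation of Section 1 with $V=\fs$, and denote the components of $X\in\fg^\CC$ by $X_\fh$ and $X_\fs$.

For $w\in\fh^\CC$, put $\tau(w)=\nu^{-1}(\ad(w)|_{\fs^\CC})\in S^2$ and $\delta(w)=w\otimes1+1\otimes\tau(w)$. Both maps extend to algebra homomorphisms on $\cU(\fh^\CC)$. The \emph{symplectic Dolbeault operators} are
\[
D^+=-\sum_kZ_k^+\otimes Z_k^-,\qquad D^-=\sum_kZ_k^-\otimes Z_k^+\qquad\text{in }\ \cU(\fg^\CC)\otimes\cW .
\]
We let $\partial_x$ act on the second factor of $\cU(\fg^\CC)\otimes\cW$. It is a derivation of this algebra, and it kills $\cU(\fg^\CC)\otimes1$.

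\begin{proposition}\label{p:key}
For all $x,y\in\fs^\CC$,
\[
\partial_x\partial_y[D^+,D^-]=\bigl([x^+,y^-]+[y^+,x^-]\bigr)\otimes1 .
\]
\end{proposition}

\begin{proof}
By \eqref{e:proj}, $\partial_xD^\pm=x^\pm\otimes1$. So the second derivatives of $D^\pm$ vanish, and the Leibniz rule leaves $[\partial_xD^+,\partial_yD^-]+[\partial_yD^+,\partial_xD^-]$.
\end{proof}

\subsection{The Parthasarathy formula}

\begin{definition}[\cite{CLMP}]
The polarization $J$ is \emph{pseudo-Hermitian} if $\fg^\CC$ carries a non-degenerate invariant symmetric bilinear form $B$ such that $B(\fh,\fs)=0$ and $B(x,y)=\omega(x,Jy)$ for $x,y\in\fs^\CC$. In that case the pair $(\fg,\fh)$ is \emph{$J$-symmetric} if $[\fs^+,\fs^-]\subset\fh^\CC$.
\end{definition}

For the rest of the section, $J$ is pseudo-Hermitian. As $\ad(\fh)$ preserves both $B$ and $\omega$, it commutes with $J$, and so it preserves $\fs^\pm$. The spaces $\fs^\pm$ are $B$-isotropic, and
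\begin{equation}\label{e:B}
\omega(x,y)=iB(x,y)\qquad(x\in\fs^+,\ y\in\fs^-).
\end{equation}
In particular, the basis $(Z_k^+,Z_k^-)$ has $B$-dual basis $(iZ_k^-,iZ_k^+)$. If $(w_j)$ is an orthonormal basis of $\fh^\CC$, the Casimir elements are therefore
\[
\Omega_\fh=\sum_jw_j^2,\qquad\Omega_\fg=\Omega_\fh+i\sum_k\{Z_k^+,Z_k^-\}.
\]

\begin{theorem}\label{t:partha}
The pair $(\fg,\fh)$ is $J$-symmetric if and only if
\begin{equation}\label{e:partha}
[D^+,D^-]=\Omega_\fg\otimes1+\delta(\Omega_\fh)-1\otimes\tau(\Omega_\fh)-2\Omega_\fh\otimes1 .
\end{equation}
\end{theorem}

\begin{proof}
Expanding $\delta(\Omega_\fh)=\sum_j\delta(w_j)^2$ shows that the right-hand side is $(\Omega_\fg-\Omega_\fh)\otimes1+\mathcal D^0$, where $\mathcal D^0=2\sum_jw_j\otimes\tau(w_j)$. On the left, the identity
\[
2[a\otimes u,b\otimes v]=\{a,b\}\otimes[u,v]_\cW+[a,b]\otimes\{u,v\},
\]
together with $[Z_k^-,Z_l^+]_\cW=-2i\delta_{kl}$, gives
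\[
[D^+,D^-]\in(\Omega_\fg-\Omega_\fh)\otimes1+\fg^\CC\otimes S^2 .
\]
Hence the left-hand side of \eqref{e:partha} minus the right-hand side is an element $R$ of $\fg^\CC\otimes S^2$. By Lemma \ref{l:hess}, $R=0$ if and only if its Hessian is zero.

The Hessian of $R$ is that of $[D^+,D^-]$, given by Proposition \ref{p:key}, minus that of $\mathcal D^0$. By \eqref{e:nu},
\[
\partial_x\partial_y\mathcal D^0=-i\sum_j\omega([w_j,x],y)\,w_j\otimes1 .
\]
If $x$ and $y$ lie in the same space $\fs^\pm$, both Hessians vanish, the second because $\fs^\pm$ is an $\fh$-stable Lagrangian. If $x\in\fs^+$ and $y\in\fs^-$, then $-i\omega([w_j,x],y)=B(w_j,[x,y])$ by \eqref{e:B} and the invariance of $B$, so
\[
\partial_x\partial_yR=\bigl([x,y]-[x,y]_\fh\bigr)\otimes1=[x,y]_\fs\otimes1 .
\]
Thus $R=0$ exactly when $[\fs^+,\fs^-]\subset\fh^\CC$.
\end{proof}

\subsection{Rigidity}
For arbitrary $v^\pm\in\cW$, set $\tilde D^\pm=D^\pm+1\otimes v^\pm$. The analogue of Kostant's formula considered in \cite{CLMP} is
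\begin{equation}\label{e:kostant}
[\tilde D^+,\tilde D^-]=\Omega_\fg\otimes1+\delta(\Omega_\fh)-1\otimes\tau(\Omega_\fh)-2\Omega_\fh\otimes1+1\otimes[v^+,v^-]_\cW .
\end{equation}
Each term on the right belongs to $\cU(\fg^\CC)\otimes1$ or to $\cU(\fh^\CC)\otimes\cW$. We use nothing else about these terms.

\begin{theorem}\label{t:rigid}
Suppose that, for some $v^\pm\in\cW$,
\[
[\tilde D^+,\tilde D^-]\in\cU(\fg^\CC)\otimes1+\cU(\fh^\CC)\otimes\cW .
\]
Then $(\fg,\fh)$ is $J$-symmetric. In particular, if the pair is not $J$-symmetric, then \eqref{e:kostant} fails for every choice of $v^\pm\in\cW$.
\end{theorem}

\begin{proof}
By the definition of $\partial$,
\[
[\tilde D^+,\tilde D^-]=[D^+,D^-]+2i\sum_k\bigl(Z_k^-\otimes\partial_{Z_k^+}v^++Z_k^+\otimes\partial_{Z_k^-}v^-\bigr)+1\otimes[v^+,v^-]_\cW .
\]
Take $x\in\fs^+$ and $y\in\fs^-$, and apply $\partial_x\partial_y$. This operator kills $\cU(\fg^\CC)\otimes1$ and preserves $\cU(\fh^\CC)\otimes\cW$. By the hypothesis and Proposition \ref{p:key}, the element
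\[
[x,y]_\fs\otimes1+2i\sum_k\bigl(Z_k^-\otimes\partial_x\partial_y\partial_{Z_k^+}v^++Z_k^+\otimes\partial_x\partial_y\partial_{Z_k^-}v^-\bigr)
\]
lies in $\cU(\fh^\CC)\otimes\cW$. It also lies in $\fs^\CC\otimes\cW$, and $\fs^\CC\cap\cU(\fh^\CC)=0$ by the Poincar\'e--Birkhoff--Witt theorem. So it is zero. Apply $B(z,\cdot)$ to its first factor, for $z\in\fs^\pm$. Since $B(z,Z_k^\pm)=0$ and $z=i\sum_kB(z,Z_k^\mp)Z_k^\pm$, we get
\[
B(z,[x,y])=-2\,\partial_x\partial_y\partial_zv^\pm\qquad(x\in\fs^+,\ y\in\fs^-,\ z\in\fs^\pm).
\]
The left-hand side is alternating in $x,y,z$, and the right-hand side is symmetric. Exchanging $z$ with $x$ if $z\in\fs^+$, and with $y$ if $z\in\fs^-$, shows that both sides vanish. Hence $[x,y]$ is orthogonal to $\fs^\CC$, that is, $[x,y]\in\fh^\CC$.
\end{proof}

\begin{remark}
The last step shows where the orthogonal theory differs. Contractions in a Clifford algebra anticommute, so a triple contraction is alternating. Kostant's cubic term \cite{K99} is the element of degree three whose triple contraction is a suitable multiple of $B(z,[x,y])$.
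\end{remark}

\section{The example of $\mathfrak{su}(3)$}

A single pair $(\fg,\fh)$ can fall on either side of the criterion, depending on $J$. Let $\fg=\mathfrak{su}(3)$ and $B(X,Y)=-\operatorname{tr}(XY)$. Let $\fh$ consist of the diagonal matrices in $\fg$, and let $\fs=\fh^\perp$. From each pair of matrix units $E_{ab},E_{ba}$ with $a<b$, assign one to $\fs^+$ and the other to $\fs^-$. This defines a real endomorphism $J$, which is a pseudo-Hermitian polarization for the invariant form $\omega(x,y)=B(Jx,y)$.
\begin{itemize}
\item If $\fs^+$ is spanned by $E_{12},E_{23},E_{31}$, all brackets between $\fs^+$ and $\fs^-$ are diagonal. Theorem \ref{t:partha} gives \eqref{e:partha}, although $[E_{12},E_{23}]=E_{13}$ shows that the pair is not symmetric.
\item If $\fs^+$ is spanned by $E_{12},E_{23},E_{13}$, then $[E_{13},E_{21}]=-E_{23}\notin\fh^\CC$. By Theorem \ref{t:rigid}, no choice of $v^\pm$ brings $[\tilde D^+,\tilde D^-]$ into $\cU(\fg^\CC)\otimes1+\cU(\fh^\CC)\otimes\cW$.
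\end{itemize}

\end{document}
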